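\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\mcl}{\mathcal}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SLEG}{\operatorname{SLE}_\Sigma}
\newcommand{\II}{\mathbf{II}}
\newcommand{\I}{\mathbf{I}}

\title{Phases and Hausdorff dimension of Loewner evolution\\ driven by complex Brownian motion}
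\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the phase of the Loewner evolution driven by a complex Brownian motion with an arbitrary covariance matrix $\Sigma$. We give an explicit number $\kappa_*(\Sigma)$, expressed by a continued fraction or by hypergeometric functions, such that the evolution is thin if $\kappa_*\le 4$, swallowing if $4<\kappa_*<8$, and hitting if $\kappa_*\ge 8$. This rules out the dense phase, as conjectured by Gwynne and Pfeffer, and settles the critical case left open in their work. We also identify the Hausdorff dimension of the hulls in the thin phase, and of the set of points which are hit in the swallowing phase. It equals $2-\lambda$, where $\lambda\in(0,1)$ is determined by an explicit periodic ODE.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

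Schramm-Loewner evolution SLE$_\kappa$ \cite{Sch00} is the Loewner chain driven by a real Brownian motion of variance $\kappa$. Two theorems describe its basic geometry. Rohde and Schramm \cite{RS05} showed that it has phase transitions at $\kappa=4$ and $\kappa=8$, and Beffara \cite{Bef08} showed that for $\kappa<8$ its trace has dimension $1+\kappa/8$. In this paper we prove versions of both theorems for a complex driving Brownian motion.

Complex driving functions were first considered in unpublished work of Rohde and Schramm \cite{RS}, and deterministic ones are studied in \cite{Tra17,LU22,Bru25}. Gwynne and Pfeffer \cite{GP23} introduced the process $\SLEG$, whose driving function is a planar Brownian motion with covariance matrix $\Sigma$. They related its phase to the signs of two integrals, and obtained the whole phase diagram when the two coordinates of the driving function are independent. To our knowledge their theorem has not been improved since. It leaves the following points open.
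\begin{itemize}
\item It allows for a fourth, \emph{dense} phase, which they expected to be empty.
\item For correlated coordinates, it does not cover the case when the second integral vanishes.
\item For correlated coordinates, the integrals are not evaluated \cite[Question 5.7]{GP23}.
\item It does not give the dimension of the hulls in the thin phase, or of the set of points which are hit in the swallowing phase \cite[Question 5.6]{GP23}.
\end{itemize}
We resolve all four. Numbered references to \cite{GP23} follow its arXiv version.

\subsection{Basic definitions}

Fix a positive semidefinite matrix $\Sigma=\left(\begin{smallmatrix}a&c\\c&b\end{smallmatrix}\right)$, and let $U$ be a Brownian motion in $\C=\R^2$ with covariance $\Sigma$ and $U_0=0$. We always assume $a,b>0$, since $ab=0$ gives ordinary forward or reverse SLE. We allow $\det\Sigma=0$. Put
\[
\kappa:=a-b+2ic,\qquad \tau:=a+b,\qquad \Delta:=\sqrt{\det\Sigma}.
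\]
Then $d\langle U,U\rangle_t=\kappa\,dt$, $d\langle U,\ol U\rangle_t=\tau\,dt$, and $|\kappa|^2=\tau^2-4\Delta^2$. If $\Delta=0$, then $U$ is $\sqrt\kappa$ times a real Brownian motion, so we get SLE$_\kappa$ with a complex parameter.

\begin{defn}
The centered $\SLEG$ maps are given by
\begin{equation}\label{eqn-loewner}
f_t(z)=z+\int_0^t\frac{2\,ds}{f_s(z)}-U_t,\qquad 0\le t<T_z ,
\end{equation}
where $T_z\in[0,\infty]$ is the lifetime of the solution and $T_0=0$. The \emph{left hull} is $L_t:=\{z:T_z\le t\}$ and the \emph{right hull} is $R_t:=\C\setminus f_t(\C\setminus L_t)$. The \emph{hit set} is
\[
\Gamma:=\{0\}\cup\Big\{z\neq0:\lim_{t\uparrow T_z}\dist(z,L_t)=0\Big\}.
\]
\end{defn}

The next definition restates \cite[Definition 1.7]{GP23}.

\begin{defn}
$\SLEG$ is in one of the following phases if, for each fixed $z\ne0$, the corresponding condition holds a.s.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
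\textbf{thin}: & $T_z=\infty$ and $z\notin\Gamma$; & \textbf{swallowing}: & $T_z<\infty$ and $z\notin\Gamma$;\\
\textbf{hitting}: & $T_z<\infty$ and $z\in\Gamma$; & \textbf{dense}: & $T_z=\infty$ and $z\in\Gamma$.
\end{tabular}
\end{center}
\end{defn}

\subsection{Main results}

Define
\begin{equation}\label{eqn-cf}
m:=\cfrac{4}{2\tau-\cfrac{N_2}{4\tau-\cfrac{N_3}{6\tau-\cdots}}}\,,\qquad N_n:=(n\kappa-4)\big((n-1)\ol\kappa+4\big),
\end{equation}
and
\begin{equation}\label{eqn-kstar}
\kappa_*:=\frac{\Re(\kappa m)}{\Re m}=a-b-2c\,\frac{\Im m}{\Re m}.
\end{equation}

\begin{thm}[Phases of $\SLEG$]\label{thm-phases}
The continued fraction \eqref{eqn-cf} converges, and $\Re m>0$. The process $\SLEG$ is in
\begin{itemize}
\item the thin phase if $\kappa_*\le4$;
\item the swallowing phase if $4<\kappa_*<8$;
\item the hitting phase if $\kappa_*\ge8$.
\end{itemize}
In particular, the dense phase is empty.
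\end{thm}

For comparison, the two integrals of \cite[Theorem 1.8]{GP23} turn out to be
\begin{equation}\label{eqn-I-II}
\I=\tfrac12(4-\kappa_*)\Re m\qquad\text{and}\qquad\II=\tfrac12(8-\kappa_*)\Re m .
\end{equation}
It is shown there that $T_z=\infty$ a.s.\ if $\I\ge0$ and $T_z<\infty$ a.s.\ otherwise, that $z\notin\Gamma$ a.s.\ if $\II>0$, and that $z\in\Gamma$ a.s.\ if $\II<0$ or $\II=c=0$. The new parts of Theorem \ref{thm-phases} are the formula \eqref{eqn-I-II}, the inequality $\Re m>0$, and the case $\II=0$, $c\ne0$. We reprove the remaining parts, since this takes only a few lines with the tools that we need anyway.

If $c=0$ then $\kappa_*=a-b$. Our second result describes $\kappa_*$ when $c\neq0$. Write ${}_2F_1$ for the Gauss hypergeometric function and $\Psi$ for the principal branch of Tricomi's confluent hypergeometric function.

\begin{thm}[Phase boundaries]\label{thm-formula}
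Assume $c\ne0$ and let $\alpha:=4/\kappa$.
\begin{enumerate}[label=(\alph*)]
\item If $\Delta>0$, put $A:=\Re\alpha+\frac{i\tau}{2\Delta}\Im\alpha$, $C:=1+A-\alpha$, and $\zeta_0:=\frac{\tau-2\Delta}{\tau+2\Delta}$. Then
\[
m=\frac{4}{(\tau+2\Delta)\,C}\;\frac{{}_2F_1(A,\ol\alpha+1;C+1;\zeta_0)}{{}_2F_1(A,\ol\alpha;C;\zeta_0)} .
\]
\item If $\Delta=0$, then
\[
m=\frac4{|\kappa|}\;\frac{\Psi(\ol\alpha+1,\,\alpha+\ol\alpha,\,\alpha-\ol\alpha)}{\Psi(\ol\alpha,\,\alpha+\ol\alpha,\,\alpha-\ol\alpha)} .
\]
\item In both cases,
\[
a-b-\frac{16\,|c|\,|\kappa-2|\,|\kappa+4|}{3\tau^2}\le\kappa_*\le a-b ,
\]
and the second inequality is strict if $\Delta>0$.
\end{enumerate}
\end{thm}

Part (c) says that correlation can only move the process toward the thin phase. Whatever the value of $c$, $\SLEG$ is thin if $a-b\le4$, and it is not hitting if $a-b<8$. It is hitting if $a-b\ge8+11|c|$, since then $|\kappa-2|\le\tau$ and $|\kappa+4|\le2\tau$. In particular, SLE$_\kappa$ with $\kappa\notin\R$ is thin whenever $\Re\kappa\le4$. This covers the values $|\kappa|=4$, for which the central charge is real \cite[Remark 1.6]{GP23}.

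Our third result gives the size of $\Gamma$. Let $\T:=\R/2\pi\mathbb Z$ and
\begin{equation}\label{eqn-D}
D(\theta):=\tfrac14\big(\tau-\Re(\kappa e^{-2i\theta})\big)=\tfrac a2\sin^2\theta+\tfrac b2\cos^2\theta-c\sin\theta\cos\theta .
\end{equation}

\begin{thm}[Hausdorff dimension]\label{thm-dim}
Suppose $\kappa_*<8$. There is exactly one $\lambda>0$ for which
\begin{equation}\label{eqn-lambda}
Dh''+\big((1+\lambda)D'-2\sin2\theta\big)h'+\Big(\lambda^2D+\tfrac{\lambda(\lambda+1)}2D''-4\lambda\cos2\theta\Big)h=0
\end{equation}
has a smooth, strictly positive solution on $\T$. It satisfies $\lambda<1$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item For $0<\ep\le|z|$ we have $\P(\dist(z,\Gamma)\le\ep)\asymp(\ep/|z|)^\lambda$, with constants depending only on $\Sigma$.
\item A.s., $\dim_{\mcl H}\Gamma=\dim_{\mcl H}(\Gamma\cap L_t)=2-\lambda$ for every $t>0$.
\item If $\kappa_*\le4$, then a.s.\ $\Gamma=\ol{\bigcup_tL_t}$ and $\dim_{\mcl H}L_t=2-\lambda$ for every $t>0$.
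\end{enumerate}
Furthermore, if $\kappa_*>4$ then a.s.\ $L_t$ has positive area for every $t>0$, and if $\kappa_*\ge8$ then a.s.\ $\Gamma=\C$.
\end{thm}

By \cite[Proposition 1.5]{GP23}, $iR_t$ has the law of the time-$t$ left hull with parameters $(-\kappa,\tau)$. So Theorem \ref{thm-dim} also gives the dimension of the right hull at each fixed time. In the excluded case $b=c=0$, $\kappa<8$, equation \eqref{eqn-lambda} is solved on $(0,\pi)$ by $\lambda=1-\kappa/8$ and $h=(\sin\theta)^{\lambda(8/\kappa-1)}$. These are Beffara's exponent and the usual SLE Green's function.

We now outline the proofs. Following \cite{GP23}, we change time so that $\arg f_t(z)$ becomes a diffusion on $\T$. The number $m$ is a Fourier coefficient of its stationary law. These coefficients satisfy a three-term recurrence, and an energy inequality for the recurrence (Lemma \ref{lem-energy}) gives $\Re m>0$ and the convergence of \eqref{eqn-cf}. Continued fractions are a classical tool for periodic Fokker-Planck equations \cite{Ris89}, and hypergeometric formulas are known for Lyapunov exponents of two-dimensional linear systems \cite{IL01,CLTT13}.

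For Theorem \ref{thm-dim}, the difficulty is that $\C\setminus L_t$ need not be connected and no generating curve is available. We use two deterministic estimates. Lemma \ref{lem-dist} bounds $\dist(z,\Gamma)$ on both sides in terms of $|f_t'(z)/f_t(z)|$ alone. Lemma \ref{lem-potential} uses the injectivity of $f_t$ to bound a spatial integral of $|f_t'/f_t|^\lambda$, and replaces the pointwise two-point estimate of \cite{Bef08,LW13}. Our martingales generalize those of \cite{RS05}, and spatial integrals of such martingales appear in \cite{LS11}. The exponent $\lambda$ is a zero of a moment Lyapunov function in the sense of \cite{AOP86}, and the tail bound in Lemma \ref{lem-tail} is of the type studied in \cite{Gol91}.

\section{Preliminaries}

In Section \ref{sec-dist} we relate $\Gamma$ to the Loewner maps. In Section \ref{sec-polar} we introduce the angular diffusion and its martingales.

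We use the following basic facts from \cite[Sections 1.2, 2.1, and 2.3]{GP23}. The set $L_t$ is closed, and $f_t$ is univalent and zero-free on $\C\setminus L_t$. If $T_z<\infty$, then $f_t(z)\to0$ as $t\uparrow T_z$. For $r>0$, the chain $(r^{-1}f_{r^2t}(r\,\cdot))_t$ has the law of $(f_t)_t$. If $S$ is a finite stopping time for the filtration $(\mcl F_t)$ of $U$, then $f_{S+t}=\tilde f_t\circ f_S$, where $\tilde f$ is an $\SLEG$ independent of $\mcl F_S$.

\subsection{Distance to the hit set}\label{sec-dist}

This subsection is deterministic. For $z\ne0$ and $t<T_z$, put
\[
Q_t(z):=\left|\frac{f_t'(z)}{f_t(z)}\right|,\qquad Q_*(z):=\sup_{t<T_z}Q_t(z),\qquad Z(z):=Q_*(z)+\int_0^{T_z}\frac{Q_t(z)}{|f_t(z)|^2}\,dt .
\]

\begin{lem}\label{lem-gamma}
$\Gamma$ is the set of points at which $z\mapsto T_z$ is not locally constant. In particular, it is closed. For $t<T_z$,
\begin{equation}\label{eqn-koebe}
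\dist(z,\Gamma\cap L_t)=\dist(z,L_t)\le4/Q_t(z).
\end{equation}
\end{lem}
\begin{proof}
The first claim is clear at $0$, since $T_z>0$ for $z\neq0$. Let $z\ne0$. If $T$ is constant on $B_r(z)$, then this ball misses $L_t$ for $t<T_z$, so $z\notin\Gamma$.

Conversely, suppose that $B_r(z)$ misses $L_t$ for all $t<T_z$. Then $T_w\ge T_z$ on $B_r(z)$. For $t<T_z$, the map $f_t$ is univalent and zero-free on $B_r(z)$, so the Koebe quarter theorem gives $r|f_t'(z)|\le4|f_t(z)|$. By the Koebe growth theorem, for each $w\in B_r(z)$ the ratio $|f_t(w)/f_t(z)|$ is bounded in $t$. If $T_z<\infty$, it follows that $f_t(w)\to0$ as $t\uparrow T_z$. Hence $T_w=T_z$ in every case.

The inequality in \eqref{eqn-koebe} is again the quarter theorem. For the equality, note that $T$ is not locally constant at a point of $L_t$ closest to $z$.
\end{proof}

\begin{lem}\label{lem-dist}
For $z\ne0$,
\[
\frac1{16Z(z)}\le\dist(z,\Gamma)\le\frac4{Q_*(z)} .
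\]
\end{lem}
\begin{proof}
The upper bound follows from \eqref{eqn-koebe}. For the lower bound, let $0<|w-z|\le1/(16Z(z))$. For $t<T_z\wedge T_w$, put
\[
\psi_t:=\frac{f_t(w)-f_t(z)}{(w-z)f_t'(z)},\qquad \chi_t:=\frac{f_t(w)}{f_t(z)}-1,\qquad\text{so that}\quad|\chi_t|=|w-z|\,|\psi_t|\,Q_t(z).
\]
By \eqref{eqn-loewner}, $\psi_0=1$ and
\[
\partial_t\log\psi_t=-\frac2{f_t(z)f_t(w)}+\frac2{f_t(z)^2}=\frac2{f_t(z)^2}\,\frac{\chi_t}{1+\chi_t}.
\]
Up to the first time when $|\psi_t|=2$, we have $|\chi_t|\le1/8$ and therefore
\[
|\log\psi_t|\le\tfrac{32}7|w-z|Z(z)\le\tfrac27<\log2 .
\]
So there is no such time, and $\frac78\le|f_t(w)/f_t(z)|\le\frac98$ for all $t<T_z\wedge T_w$. This forces $T_w=T_z$. Now apply Lemma \ref{lem-gamma}.
\end{proof}

\subsection{Polar coordinates and martingales}\label{sec-polar}

Fix $z\neq0$. As in \cite[Section 2.5]{GP23}, define $\sigma=\sigma_z$ by $u=\int_0^{\sigma(u)}|f_s(z)|^{-2}ds$, and put
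\[
X_u+i\theta_u:=\log f_{\sigma(u)}(z),\qquad Y_u:=\log Q_{\sigma(u)}(z).
\]
It\^o's formula and the equation $\partial_t\log f_t'=-2/f_t^2$ give
\begin{equation}\label{eqn-sde}
d(X_u+i\theta_u)=\tfrac12(4-\kappa)e^{-2i\theta_u}du-e^{-i\theta_u}dW_u,\qquad X_u+Y_u=-2\int_0^u\cos2\theta_v\,dv,
\end{equation}
where $W$ is a Brownian motion with covariance $\Sigma$. The coefficients are bounded, so $X$ cannot explode at a finite value of $u$. Hence $\sigma$ maps $[0,\infty)$ onto $[0,T_z)$, and
\begin{equation}\label{eqn-TZ}
T_z=\int_0^\infty e^{2X_u}du,\qquad Z(z)=\sup_ue^{Y_u}+\int_0^\infty e^{Y_u}du .
\end{equation}

In terms of \eqref{eqn-D}, the drifts of $X$ and $\theta$ are $2\cos2\theta-D''/2$ and $D'-2\sin2\theta$. The brackets $\langle X\rangle$, $\langle X,\theta\rangle$, $\langle\theta\rangle$ have densities $2D+D''$, $-D'$, $2D$. For $p,q\in\R$ and $h\in C^2(\T)$, it follows that $e^{p(X+Y)+qX}h(\theta)$ has drift $e^{p(X+Y)+qX}\mcl L_{p,q}h(\theta)$, where
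\begin{equation}\label{eqn-L}
\mcl L_{p,q}h:=Dh''+\big((1-q)D'-2\sin2\theta\big)h'+\Big(q^2D+\tfrac{q(q-1)}2D''+2(q-p)\cos2\theta\Big)h .
\end{equation}
The generator of $\theta$ is $\mcl Lh:=\mcl L_{0,0}h=(Dh')'-2\sin2\theta\,h'$. The following lemma is proved in Appendix \ref{sec-appendix}.

\begin{lem}\label{lem-spectral}
\begin{enumerate}[label=(\alph*)]
\item For each $(p,q)$ there is a unique $\Lambda(p,q)\in\R$ such that $\mcl L_{p,q}h=\Lambda(p,q)h$ has a smooth, strictly positive solution $h=h_{p,q}$ on $\T$. The function $\Lambda$ is convex and $\Lambda(0,0)=0$.
\item Every measure on $\T$ annihilated by the adjoint of $\mcl L$ has a smooth density. The diffusion $\theta$ has a unique stationary law $\rho(\theta)\,d\theta$, and this law has full support.
\item For each $V\in C^\infty(\T)$ there is $g\in C^\infty(\T)$ with $\mcl Lg=\int V\rho-V$.
\end{enumerate}
\end{lem}

Since the coefficients in \eqref{eqn-sde} are bounded, part (a) gives positive martingales
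\begin{equation}\label{eqn-mart}
M^{p,q}_u:=e^{pY_u+(p+q)X_u-\Lambda(p,q)u}\,h_{p,q}(\theta_u).
\end{equation}

\section{Phases of $\SLEG$}

In this section we prove Theorems \ref{thm-phases} and \ref{thm-formula}.

\subsection{Fourier coefficients of the stationary law}

Let $m_n:=\int e^{-2in\theta}\rho(\theta)\,d\theta$. Then $m_0=1$, and $m_n$ decays faster than any power of $n$. Applying $\mcl L$ to $e^{-2in\theta}$ and integrating against $\rho$ gives
\begin{equation}\label{eqn-rec}
\big((n+1)\kappa-4\big)m_{n+1}-2n\tau\,m_n+\big((n-1)\ol\kappa+4\big)m_{n-1}=0,\qquad n\ge1 .
\end{equation}
The next lemma includes an extra parameter $\omega$, which is needed in Section \ref{sec-formula}.

\begin{lem}\label{lem-energy}
Let $\kappa\in\C$, $\omega\in\R$, and $\tau>0$ with $\tau\ge|\kappa|$. Let $(\xi_n)_{n\ge0}$ satisfy $\sum n|\xi_n|^2<\infty$, and put
\[
e_n:=\big((n+1)\kappa-4\big)\xi_{n+1}-(2n\tau+i\omega)\xi_n+\big((n-1)\ol\kappa+4\big)\xi_{n-1}.
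\]
Then for each $j\ge1$,
\begin{multline}\label{eqn-energy}
\Re\big[((j-1)\kappa+4)\xi_j\ol{\xi_{j-1}}\big]-\sum_{n\ge j}\Re(e_n\ol{\xi_n})\\
\ge\tau(j-\tfrac12)|\xi_j|^2+\tau\sum_{n\ge j}(n+\tfrac12)\big(|\xi_n|-|\xi_{n+1}|\big)^2 .
\end{multline}
If $e_n=0$ for all $n\geq1$ and $\xi\not\equiv0$, then $\xi_0\ne0$, $\xi_1\ne0$, and $\Re(\xi_1\ol{\xi_0})\ge\frac\tau8|\xi_1|^2$.
\end{lem}
\begin{proof}
After collecting the terms which contain $\xi_{n+1}\ol{\xi_n}$ or its conjugate, the left side of \eqref{eqn-energy} becomes
\[
2\tau\sum_{n\ge j}n|\xi_n|^2-\sum_{n\ge j}(2n+1)\Re\big(\kappa\,\xi_{n+1}\ol{\xi_n}\big).
\]
Bounding $\Re(\kappa\xi_{n+1}\ol{\xi_n})$ by $\tau|\xi_n||\xi_{n+1}|$ gives exactly the right side.

Now let $e\equiv0$ and $j=1$. The last inequality in the lemma is immediate. If $\xi_0=0$ or $\xi_1=0$, then the right side of \eqref{eqn-energy} vanishes, so $\xi_n=0$ for $n\ge1$. Then $e_1=0$ gives $\xi_0=0$.
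\end{proof}

In particular, $(m_n)$ is the only solution of \eqref{eqn-rec} with $m_0=1$ and $\sum n|m_n|^2<\infty$.

\begin{lem}\label{lem-cf}
The continued fraction \eqref{eqn-cf} converges to $m=m_1$. Moreover, $m\neq0$ and $\Re m\ge\frac\tau8|m|^2$.
\end{lem}
\begin{proof}
The last two assertions hold for $m_1$ by Lemma \ref{lem-energy}. Take $\omega=0$ and $N\ge1$, and consider the linear system
\[
\xi_0=1,\qquad e_1=\dots=e_N=0,\qquad \xi_n=0\text{ for }n>N .
\]
By \eqref{eqn-energy} with $j=1$, the same system with $\xi_0=0$ has only the zero solution. So there is a unique solution $\xi^{(N)}$. By Cramer's rule for this tridiagonal system, $\xi_1^{(N)}$ is the $N$th convergent of \eqref{eqn-cf}.

Apply \eqref{eqn-energy} with $j=1$ to $\delta_n:=m_n\mathbf 1_{n\le N}-\xi_n^{(N)}$. For this sequence $\delta_0=0$, $e_n=0$ for $n<N$, and $e_N=-((N+1)\kappa-4)m_{N+1}$. We obtain
\[
\tfrac\tau2|\delta_1|^2\le|e_N||\delta_N|-\tau|\delta_N|^2\le|e_N|^2/(4\tau),
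\]
which tends to $0$ as $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-phases}}

By \eqref{eqn-sde}, the drifts of $X$ and $Y$ are $V_X(\theta)$ and $V_Y(\theta)$, where
\[
V_X:=\tfrac12\Re\big((4-\kappa)e^{-2i\theta}\big),\qquad V_Y:=-\tfrac12\Re\big((8-\kappa)e^{-2i\theta}\big)=\tfrac12D''-4\cos2\theta .
\]
The integrals of \cite{GP23} are $\I=\int V_X\rho$ and $\II=-\int V_Y\rho$. So Lemma \ref{lem-cf} gives \eqref{eqn-I-II}.

\begin{lem}\label{lem-lln}
For each $z\ne0$, a.s.\ $X_u/u\to\I$ and $Y_u/u\to-\II$. If $\I=0$ then a.s.\ $\limsup_{u\to\infty} X_u=\infty$, and if $\II=0$ then a.s.\ $\limsup_{u\to\infty} Y_u=\infty$.
\end{lem}
\begin{proof}
Let $V$ and $g$ be as in Lemma \ref{lem-spectral}(c). Then $g(\theta_u)+\int_0^uV(\theta_v)\,dv-u\int V\rho$ is a continuous martingale with bracket $O(u)$. Hence
\begin{equation}\label{eqn-ergodic}
\frac1u\int_0^uV(\theta_v)\,dv\to\int V\rho\qquad\text{a.s.}
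\end{equation}

Now take $V=V_X$. The process $X_u+g(\theta_u)-\I u$ is a continuous martingale. Its bracket has density $k(\theta_u)$, where
\[
k(\theta):=\langle\nabla\Phi,\Sigma\nabla\Phi\rangle(e^{i\theta}),\qquad\Phi(w):=\log|w|+g(\arg w).
\]
The radial derivative of $\Phi$ on the unit circle is $1$. So $k(\theta)>0$ whenever $e^{i\theta}$ is an eigenvector of $\Sigma$ with positive eigenvalue. Since $k\geq0$ is smooth and $\rho$ has full support, $\int k\rho>0$. By \eqref{eqn-ergodic}, the bracket grows linearly. The martingale is a time-changed Brownian motion, so it is $o(u)$ and its limsup is $+\infty$. As $g$ is bounded, this proves the claims for $X$.

Since $X+Y$ has finite variation, the same argument applies to $Y$, with $V=V_Y$ and with $-\log|w|$ in place of $\log|w|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-phases}]
The first assertion is Lemma \ref{lem-cf}. As $\Re m>0$, the signs of $\I$ and $\II$ are those of $4-\kappa_*$ and $8-\kappa_*$. Fix $z\ne0$ and apply Lemma \ref{lem-lln} together with \eqref{eqn-TZ}.

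If $\kappa_*>4$, then $X_u\to-\infty$ linearly, so $T_z<\infty$. If $\kappa_*\le4$, then $f_t(z)$ does not tend to $0$ as $t\uparrow T_z$, so $T_z=\infty$.

If $\kappa_*<8$, then $Y_u\to-\infty$ linearly, so $Z(z)<\infty$, and $z\notin\Gamma$ by Lemma \ref{lem-dist}. If $\kappa_*\ge8$, then $Q_*(z)=\infty$, and $z\in\Gamma$ by the same lemma.
\end{proof}

\subsection{Explicit formulas when the correlation is non-zero}\label{sec-formula}

We now prove Theorem \ref{thm-formula}. Changing the sign of $c$ conjugates $\kappa$ and $m$ and preserves $\kappa_*$, so we assume $c>0$. Write $\alpha=x-iy$, where $y>0$.

\begin{proof}[Proof of Theorem \ref{thm-formula}(a)]
Put $\eta:=y\tau/(2\Delta)$, so that $A=x-i\eta$, $C=1-i(\eta-y)$, and $\zeta_0=(\eta-y)/(\eta+y)\in(0,1)$. For $\zeta\in(0,1)$ let
\[
F_n(\zeta):=\frac{(\ol\alpha)_n}{(C)_n}\,{}_2F_1(A,\ol\alpha+n;C+n;\zeta)=\sum_{j\ge0}\frac{(A)_j}{j!}\,\frac{(\ol\alpha)_{n+j}}{(C)_{n+j}}\,\zeta^j .
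\]
Comparing coefficients of $\zeta^j$ verifies the contiguous relation
\[
\zeta(n+C-A)F_{n+1}-\big[n+C-1+\zeta(n+\ol\alpha-A)\big]F_n+(n-1+\ol\alpha)F_{n-1}=0 .
\]
Here $C-A=1-\alpha$, and the expression in square brackets is $(1+\zeta)n-i(\eta+y)(\zeta_0-\zeta)$. Therefore
\[
\xi_n:=\big(\sqrt\zeta\,\ol\kappa/|\kappa|\big)^nF_n(\zeta)
\]
satisfies $e_n=0$ in Lemma \ref{lem-energy}, with $(\tau,\omega)$ replaced by
\[
\tau(\zeta):=\frac{|\kappa|(1+\zeta)}{2\sqrt\zeta}\ge|\kappa|,\qquad\omega(\zeta):=-\frac{|\kappa|(\eta+y)(\zeta_0-\zeta)}{\sqrt\zeta}.
\]
The ratio $(\ol\alpha)_n/(C)_n$ is asymptotic to a non-zero constant times $n^{\ol\alpha-C}$. By dominated convergence, $F_n$ is asymptotic to this ratio times $(1-\zeta)^{-A}$. So $\xi$ decays exponentially and is not identically zero. By Lemma \ref{lem-energy},
\begin{equation}\label{eqn-positive}
\xi_0\ne0\quad\text{and}\quad\Re(\xi_1\ol{\xi_0})>0\qquad\text{for every }\zeta\in(0,1).
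\end{equation}

At $\zeta=\zeta_0$ we have $\sqrt{\zeta_0}=|\kappa|/(\tau+2\Delta)$, $\tau(\zeta_0)=\tau$, and $\omega(\zeta_0)=0$. So $\xi$ solves \eqref{eqn-rec}, and uniqueness gives $m=\xi_1/\xi_0$. Since $\ol\kappa\,\ol\alpha=4$, this is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-formula}(b)]
Here $\tau=|\kappa|$. Put $w:=\alpha-\ol\alpha=-2iy$, $\Psi_n(w):=\Psi(\ol\alpha+n,2x,w)$, and $F_n:=(\ol\alpha)_n\Psi_n(w)$. We use the standard relations \cite[\S13.3]{DLMF}
\begin{gather*}
\Psi(r-1,s,w)+(s-2r-w)\Psi(r,s,w)+r(r-s+1)\Psi(r+1,s,w)=0,\\
r\Psi(r,s,w)+w\,\partial_w\Psi(r,s,w)=r(r-s+1)\Psi(r+1,s,w).
\end{gather*}
The first gives $(n+1-\alpha)F_{n+1}-2nF_n+(n-1+\ol\alpha)F_{n-1}=0$. So $\xi_n:=(\ol\kappa/\tau)^nF_n$ solves \eqref{eqn-rec}. The second shows that $\xi\not\equiv0$. Indeed, otherwise $\Psi_0$ and $\Psi_0'$ would both vanish at $w$, which is impossible for a non-zero solution of Kummer's equation.

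For $n>-x$, the integral representation of $\Psi$ \cite[\S13.4]{DLMF} shows that $F_n$ is a constant independent of $n$ times
\[
\int_0^{e^{i\pi/4}\infty}e^{-wv}\,v^{\ol\alpha-1}(1+v)^{\alpha-1}\Big(\frac v{1+v}\Big)^ndv .
\]
On this ray, $|e^{-wv}|=e^{-\sqrt2y|v|}$ and $|v/(1+v)|^2\le|v|/(1+|v|)$. Splitting the integral at $|v|=\sqrt n$ shows that $F_n$ decays faster than any power of $n$. By Lemma \ref{lem-energy}, $\xi_0\ne0$ and $m=\xi_1/\xi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-formula}(c)]
\emph{Step 1: lower bound.} Inequality \eqref{eqn-energy} with $j=2$ gives $|m_2/m_1|\le2|\kappa+4|/(3\tau)$. Equation \eqref{eqn-rec} with $n=1$ reads $2/m=\tau-(\kappa-2)m_2/m_1$. Hence $|\Im(1/m)|\le|\kappa-2||\kappa+4|/(3\tau)$. By Lemma \ref{lem-cf}, $\Re(1/m)\ge\tau/8$. Since $|\Im m|/\Re m=|\Im(1/m)|/\Re(1/m)$, the lower bound follows from \eqref{eqn-kstar}.
\medskip

\noindent\emph{Step 2: upper bound when $\Delta>0$.} We must show that $\Im m>0$. In the notation of the proof of (a), let $F:=F_0$, $G:=F_1/\ol\alpha$, and $\Pi:=G\ol F$, viewed as functions of $\zeta$. Then $\xi_1\ol{\xi_0}=4\sqrt\zeta\,\Pi/|\kappa|$. So $\Re\Pi>0$ on $(0,1)$ by \eqref{eqn-positive}, and $m$ is a positive multiple of $\Pi(\zeta_0)$. Comparing power series coefficients gives
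\[
(1-\zeta)F'=\ol\alpha\big(F-(1-\alpha)G\big),\qquad\zeta(1-\zeta)G'=F-(C-A\zeta)G .
\]
Consequently,
\[
\zeta(1-\zeta)\Pi'=|F|^2+\big(2x\zeta-1+i(\eta+y)(\zeta_0-\zeta)\big)\Pi-\zeta\alpha(1-\ol\alpha)|G|^2 .
\]
Taking imaginary parts, we get
\[
\frac d{d\zeta}\Big[\zeta(1-\zeta)^{2x-1}\Im\Pi\Big]=(1-\zeta)^{2x-2}\Big((\eta+y)(\zeta_0-\zeta)\Re\Pi+\zeta y|G|^2\Big).
\]
The right side is positive on $(0,\zeta_0)$, and the expression in square brackets vanishes at $0$. Hence $\Im\Pi(\zeta_0)>0$.
\medskip

\noindent\emph{Step 3: upper bound when $\Delta=0$.} Add $\ep$ times the identity to $\Sigma$, which does not change $\kappa$. Any subsequential weak limit of the stationary laws as $\ep\to0$ is annihilated by the adjoint of $\mcl L$. By Lemma \ref{lem-spectral}(b), its Fourier coefficients form a rapidly decaying solution of \eqref{eqn-rec}. By uniqueness, the perturbed values of $m$ converge to $m$. So $\Im m\ge0$ by Step 2.
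\end{proof}

\section{Hausdorff dimension of $\SLEG$}

In this section we prove Theorem \ref{thm-dim}. Until Section \ref{sec-conclusion} we assume $\kappa_*<8$, i.e., $\II>0$. Implicit constants in $\lesssim$ and $\asymp$ are deterministic. They may depend on $\Sigma$ and on the exponent $\gamma$ below, but not on points, times, or scales.

\subsection{The one-point estimate}

Let $\phi(p):=\Lambda(p,-p)$. Equation \eqref{eqn-lambda} is $\mcl L_{\lambda,-\lambda}h=0$, so it has a smooth positive solution if and only if $\phi(\lambda)=0$.

\begin{lem}\label{lem-lambda}
The function $\phi$ has a unique positive zero $\lambda$. We have $\lambda<1$, $\phi<0$ on $(0,\lambda)$, $\phi(1)>0$, and $\Lambda(\lambda,0)<0$.
\end{lem}
\begin{proof}
By \eqref{eqn-L}, $\mcl L_{p,-p}=\mcl L+p(D'\partial_\theta+V_Y)+p^2(D+D''/2)$. Choose $g$ with $\mcl Lg=-\II-V_Y$. For small $p>0$, the function $\tilde h:=1+pg$ is positive and $\mcl L_{p,-p}\tilde h=-p\,\II+O(p^2)<0$. Let $r>0$ be the minimum of $\tilde h/h_{p,-p}$. At a point where it is attained, $\tilde h-rh_{p,-p}$ has a minimum equal to $0$. At that point, therefore, $r\phi(p)h_{p,-p}\le\mcl L_{p,-p}\tilde h<0$. So $\phi(p)<0$ for small $p>0$.

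Next, \eqref{eqn-L} gives
\[
\mcl L_{1,-1}h=(Dh)''-(2\sin2\theta\,h)'+Dh .
\]
Integrating over $\T$ with $h=h_{1,-1}$ yields $\phi(1)\int h=\int Dh>0$. Since $\phi$ is convex and $\phi(0)=0$, this proves everything except the last claim.

For that claim, let $h=h_{\lambda,0}$ and $s:=2/\lambda>1$. Multiply the equation
\[
(Dh')'-2\sin2\theta\,h'-2\lambda\cos2\theta\,h=\Lambda(\lambda,0)h
\]
by $h^{s-1}$ and integrate by parts. The two trigonometric terms cancel, leaving
\[
\Lambda(\lambda,0)\int h^s=-(s-1)\int D\,(h')^2h^{s-2}.
\]
The right side is negative, because $h$ is not constant and $D$ has at most two zeros.
\end{proof}

\begin{lem}\label{lem-tail}
For $z\neq0$ and $R\ge1/|z|$,
\[
\P\big(Q_*(z)\ge R\big)\asymp(R|z|)^{-\lambda}\qquad\text{and}\qquad\P\big(Z(z)\ge R\big)\lesssim(R|z|)^{-\lambda}.
\]
The upper bounds hold for all $R>0$.
\end{lem}
\begin{proof}
By scaling we may take $|z|=1$. The upper bounds are trivial for $R\leq1$, so let $R\geq1$. Let $s$ be the first $u$ with $e^{Y_u}=R$. The martingale $M^{\lambda,-\lambda}\asymp e^{\lambda Y}$ is bounded up to time $s$, and $Y_u\to-\infty$ by Lemma \ref{lem-lln}. So $\{Q_*(z)\geq R\}=\{s<\infty\}$ a.s., and optional stopping gives
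\[
\P(s<\infty)\asymp R^{-\lambda},\qquad\sup_u\E\big[e^{\lambda Y_{u\wedge s}}\big]\lesssim1 .
\]
The drift of $e^{Y}h_{1,-1}(\theta)$ is $\phi(1)e^Yh_{1,-1}(\theta)$. Since $\phi(1)>0$ and $\lambda<1$,
\[
\E\int_0^se^{Y_u}du\lesssim\sup_u\E\big[e^{Y_{u\wedge s}}\big]\le R^{1-\lambda}\sup_u\E\big[e^{\lambda Y_{u\wedge s}}\big]\lesssim R^{1-\lambda}.
\]
By \eqref{eqn-TZ} and Markov's inequality,
\[
\P\big(Z(z)\ge2R\big)\le\P(s<\infty)+\P\Big(\int_0^se^{Y_u}du\ge R\Big)\lesssim R^{-\lambda}.\qedhere
\]
\end{proof}

Lemmas \ref{lem-dist} and \ref{lem-tail} prove Theorem \ref{thm-dim}(a). They also show that the part of $\Gamma$ in a fixed annulus around $0$ can be covered by balls of radius $\ep$ whose expected number is $O(\ep^{\lambda-2})$. Hence
\begin{equation}\label{eqn-upper}
\dim_{\mcl H}\Gamma\le2-\lambda\qquad\text{a.s.}
\end{equation}

\subsection{The lower bound}

We will construct a Frostman measure on $\Gamma$ from points whose trajectories are suitably regular. Let $\mcl A:=\{1\le|z|\le2\}$. By Lemma \ref{lem-lambda}, we can fix $\delta>0$ with
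\[
\lambda\delta/2\le-\phi(\lambda/2)\qquad\text{and}\qquad\lambda\delta\le-\Lambda(\lambda,0).
\]
For $z\in\mcl A$, $K\ge1$, and $\ep\in(0,1)$, define
\[
\beta(z):=\inf\{u:Y_u\le\delta u-K\text{ or }X_u\ge K-\delta u\},\qquad s_\ep(z):=\inf\{u:e^{Y_u}=1/\ep\},
\]
and let $H_\ep(z):=\{s_\ep(z)<\beta(z)\}$.

\begin{lem}\label{lem-first-moment}
If $K$ is a large enough constant, then $\P(H_\ep(z))\asymp\ep^\lambda$ for $z\in\mcl A$ and $\ep\in(0,1)$.
\end{lem}
\begin{proof}
In this proof, implicit constants do not depend on $K$. Write $\beta=\beta(z)$ and $s=s_\ep(z)$. By Lemma \ref{lem-tail}, $\P(s<\infty)\asymp\ep^\lambda$. Optional stopping for $M^{\lambda,-\lambda}$ gives
\[
\P(\beta\le s<\infty)\lesssim\ep^\lambda\,\E\big[e^{\lambda Y_\beta};\,\beta<\infty\big].
\]
On $\{\beta<\infty\}$ there are two cases. If $Y_\beta\le\delta\beta-K$, then
\[
e^{\lambda Y_\beta}\le e^{-\lambda K/2}e^{\lambda Y_\beta/2+\lambda\delta\beta/2}\lesssim e^{-\lambda K/2}M_\beta^{\lambda/2,-\lambda/2}.
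\]
If $X_\beta\ge K-\delta\beta$, then
\[
e^{\lambda Y_\beta}\le e^{-\lambda K}e^{\lambda(X_\beta+Y_\beta)+\lambda\delta\beta}\lesssim e^{-\lambda K}M_\beta^{\lambda,0}.
\]
Both martingales are positive, with initial values of constant order. Hence $\P(\beta\le s<\infty)\lesssim e^{-\lambda K/2}\ep^\lambda$, and we take $K$ large.
\end{proof}

Fix such a $K$. For a capacity time $t$, let
\[
\mcl G_t:=\{w\in\mcl A:t<\sigma_w(\beta(w))\},
\]
where $\sigma_w(\infty)=T_w$. This set is determined by $\mcl F_t$. Suppose $w\in\mcl G_t$ and write $t=\sigma_w(u)$. The upper bound on $X$ before time $\beta(w)$ gives
\begin{equation}\label{eqn-t0}
t=\int_0^ue^{2X_v}dv\le t_0:=e^{2K}/(2\delta).
\end{equation}
The lower bound on $Y$ gives $Y_u\ge-K$ and $u\le(Y_u+K)/\delta$. Since $|X_u|\le|Y_u|+2u$ by \eqref{eqn-sde}, we get
\begin{equation}\label{eqn-regular}
\big|\log|f_t(w)|\big|\lesssim1+\log^+Q_t(w),\qquad w\in\mcl G_t .
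\end{equation}

The next lemma is the key step. It holds for every realization of the driving function. We write $dw$ for area measure and $|E|$ for the area of a set $E$.

\begin{lem}\label{lem-potential}
Let $0\le\gamma<2-\lambda$. For all $t\ge0$ and $z\in\C$,
\[
\int_{\mcl G_t}\frac{Q_t(w)^\lambda}{|z-w|^\gamma}\,dw\lesssim1 .
\]
\end{lem}
\begin{proof}
For $j\ge1$ let $E_j:=\{w\in\mcl G_t:2^{j-1}<Q_t(w)\le2^j\}$. By \eqref{eqn-regular}, $f_t(E_j)$ lies in an annulus $\{v:|\log|v||\le K'j\}$, where $K'$ is a constant. Since $f_t$ is injective,
\[
4^{j-1}|E_j|\le\int_{E_j}\frac{|f_t'(w)|^2}{|f_t(w)|^2}\,dw=\int_{f_t(E_j)}\frac{dv}{|v|^2}\le4\pi K'j .
\]
For any Borel set $E$, comparison with a disk centered at $z$ gives $\int_E|z-w|^{-\gamma}dw\lesssim|E|^{1-\gamma/2}$. The points of $\mcl G_t\subset\mcl A$ with $Q_t\le1$ therefore contribute $O(1)$. The remaining points contribute at most a constant times
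\[
\sum_{j\ge1}2^{j\lambda}\big(j4^{-j}\big)^{1-\gamma/2}\le\sum_{j\ge1}j\,2^{j(\lambda+\gamma-2)}<\infty .\qedhere
\]
\end{proof}

\begin{lem}\label{lem-lower}
For each $\gamma\in(0,2-\lambda)$, with positive probability $\dim_{\mcl H}(\Gamma\cap L_{t_0})\ge\gamma$.
\end{lem}
\begin{proof}
Define a measure on $\mcl A$ and its energy by
\[
\mu_\ep(dz):=\ep^{-\lambda}\mathbf 1_{H_\ep(z)}\,dz,\qquad\mcl E_\gamma(\mu_\ep):=\iint\frac{\mu_\ep(dz)\,\mu_\ep(dw)}{|z-w|^{\gamma}} .
\]
By Lemma \ref{lem-first-moment}, $\E\mu_\ep(\mcl A)\asymp1$.
\medskip

\noindent\emph{Step 1: energy bound.} Let $S(z)$ be the first capacity time at which $Q_t(z)=1/\ep$, with $S(z)=\infty$ if there is none. This is a stopping time, and $H_\ep(z)\in\mcl F_{S(z)}$. Fix $z,w\in\mcl A$ and write $S=S(z)$. On the event $H_\ep(z)\cap H_\ep(w)\cap\{S\le S(w)\}$, we have $w\in\mcl G_S$, and $Q_t(w)=1/\ep$ for some $t\ge S$.

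Let $\tilde f$ be the chain after time $S$, and define $\tilde Q$ accordingly. Then $Q_{S+t}(w)=|f_S'(w)|\,\tilde Q_t(f_S(w))$. Applying Lemma \ref{lem-tail} to $\tilde f$, conditionally on $\mcl F_S$, gives
\[
\P\big(H_\ep(z)\cap H_\ep(w)\cap\{S(z)\le S(w)\}\big)\lesssim\ep^\lambda\,\E\Big[\mathbf 1_{H_\ep(z)}\mathbf 1_{w\in\mcl G_{S(z)}}Q_{S(z)}(w)^\lambda\Big].
\]
By symmetry in $z$ and $w$, Fubini's theorem, and Lemma \ref{lem-potential},
\[
\E\,\mcl E_\gamma(\mu_\ep)\lesssim\ep^{-\lambda}\int_{\mcl A}\E\bigg[\mathbf 1_{H_\ep(z)}\int_{\mcl G_{S(z)}}\frac{Q_{S(z)}(w)^\lambda}{|z-w|^\gamma}\,dw\bigg]dz\lesssim\E\mu_\ep(\mcl A)\lesssim1 .
\]
Since $\mcl A$ is bounded, also $\E[\mu_\ep(\mcl A)^2]\lesssim1$.
\medskip

\noindent\emph{Step 2: passing to the limit.} By the Paley-Zygmund and Markov inequalities, there is $r>0$ such that for every $\ep$ the event
\[
\{r\le\mu_\ep(\mcl A)\le1/r,\ \mcl E_\gamma(\mu_\ep)\le1/r\}
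\]
has probability at least $r$. With probability at least $r$, it occurs for infinitely many $\ep=2^{-n}$. In that case a subsequence of these measures converges weakly to a non-zero measure $\mu$. By lower semicontinuity, $\mcl E_\gamma(\mu)<\infty$.

On $H_\ep(z)$ we have $S(z)\le t_0$ by \eqref{eqn-t0}, so $\dist(z,\Gamma\cap L_{t_0})\le4\ep$ by \eqref{eqn-koebe}. Hence $\mu$ is supported on the closed set $\Gamma\cap L_{t_0}$. Frostman's energy criterion completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm-dim}}\label{sec-conclusion}

The assertions about $\lambda$ are in Lemma \ref{lem-lambda}, and (a) was proved after Lemma \ref{lem-tail}.

By Lemma \ref{lem-gamma}, $\Gamma\cap L_t$ is determined by $U|_{[0,t]}$. Its dimension is non-decreasing in $t$, and by scaling the law of this dimension does not depend on $t>0$. So the dimension is a.s.\ the same for all $t>0$. By Blumenthal's zero-one law it is deterministic. Now (b) follows from \eqref{eqn-upper} and Lemma \ref{lem-lower}.

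If $\kappa_*\le4$, then a.s.\ $T_z=\infty$ on a countable dense set. So $T$ is locally constant at a point if and only if $T=\infty$ near that point. By Lemma \ref{lem-gamma}, $\Gamma=\ol{\bigcup_tL_t}$, and (c) follows from (b).

If $\kappa_*>4$, Theorem \ref{thm-phases} and Fubini's theorem show that $L_t$ has positive area with positive probability for some $t$. The zero-one argument above, applied to $\mathbf 1_{|L_t|>0}$, shows that this holds a.s.\ for all $t>0$. If $\kappa_*\ge8$, the closed set $\Gamma$ a.s.\ contains a countable dense set, so $\Gamma=\C$. \qed

\section{Open problems}

Theorem \ref{thm-phases} concerns a fixed point, and Theorem \ref{thm-dim} measures the exceptional set $\Gamma$. We have not been able to prove the following statements, which concern all points at once. The first is \cite[Question 5.5]{GP23}.

\begin{ques}
Is it a.s.\ true that, for each bounded set $E$, the set $L_t\cap E$ is constant for large $t$? If $\kappa_*>4$, is $\bigcup_tL_t=\C$ a.s.?
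\end{ques}

Theorem \ref{thm-formula} gives explicit equations for the phase boundaries, but we have not shown that each boundary is a single surface.

\begin{ques}
For fixed $\kappa\notin\R$, is $\kappa_*$ strictly increasing in $\tau\in[|\kappa|,\infty)$?
\end{ques}

Finally, our method does not treat the other two sets in \cite[Question 5.6]{GP23}.

\begin{ques}
What are the dimensions of the outer boundary of $L_t$, and of the set of points which are hit before being disconnected from $\infty$?
\end{ques}

\appendix
\section{Principal eigenvalues for the angular diffusion}\label{sec-appendix}

We prove Lemma \ref{lem-spectral}. The argument is standard (compare \cite{AOP86}), but the case $\Delta=0$ needs care because $D$ then has zeros. We use three classical results.
\begin{itemize}
\item \textbf{H\"ormander's theorem} \cite{Hor67}. An operator $\sum_j\mcl V_j^2+\mcl V_0+V$, with smooth real vector fields $\mcl V_j$ and a smooth function $V$, is hypoelliptic if the fields and their iterated brackets span the tangent space at every point.
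\item \textbf{The support theorem} \cite{SV72}. The support of the law of a Stratonovich diffusion with smooth bounded coefficients on $\T$ is the closure of the set of solutions of the associated control system.
\item \textbf{The Krein-Rutman theorem} \cite[Theorem 19.3]{Dei85}. Suppose that a compact operator on $C(\T)$ sends every non-zero, non-negative function to a strictly positive function. Then its spectral radius is a positive, algebraically simple eigenvalue with a strictly positive eigenfunction, and all other eigenvalues have smaller modulus.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem-spectral}]
For $F\in C(\T)$, let $P_uF(\theta):=\E[e^{p(X_u+Y_u)+qX_u}F(\theta_u)]$, where the process is started from $z=e^{i\theta}$. By Girsanov's theorem, $(P_u)$ is the Feynman-Kac semigroup of $\mcl L_{p,q}$. In particular it is strongly continuous, and $P_uF$ solves $(\partial_u-\mcl L_{p,q})P_uF=0$ in the sense of distributions.
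\medskip

\noindent\emph{Step 1: $P_1$ is compact.} If $\Delta>0$, then $D>0$ and $\mcl L_{p,q}$ is elliptic. If $\Delta=0$, write $\kappa=\tau e^{2i\vartheta}$, so that $D=\frac\tau2\sin^2(\theta-\vartheta)$. Up to a smooth potential, $\mcl L_{p,q}=\frac12\mcl V_1^2+\mcl V_0$, where
\[
\mcl V_1=\sqrt\tau\sin(\theta-\vartheta)\,\partial_\theta,\qquad\mcl V_0=\big((\tfrac12-q)D'-2\sin2\theta\big)\partial_\theta .
\]
At both zeros of $\mcl V_1$ we have $\mcl V_0=-(4c/\tau)\partial_\theta$, which is non-zero because $c^2=ab>0$. The zeros of $\mcl V_1$ are simple, so $[\mcl V_0,\mcl V_1]\ne0$ there.

In either case, $\partial_u-\mcl L_{p,q}$ is hypoelliptic, as are $\mcl L_{p,q}-\Lambda$ and its adjoint for every constant $\Lambda$. So $P_1F$ is smooth. By the closed graph theorem, $P_1:C(\T)\to C^1(\T)$ is bounded. Hence $P_1$ is compact on $C(\T)$.
\medskip

\noindent\emph{Step 2: $P_1$ is strongly positive.} It suffices to show that $\theta_1$ has full support from every starting point. This is clear if $\Delta>0$. If $\Delta=0$, the control system can move arbitrarily fast in either direction between the zeros of $\mcl V_1$, and it can rest at any point other than these zeros. It can cross both zeros in the direction of $-c$ in an arbitrarily short time. So it can reach any open set at time $1$, and the support theorem applies.
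\medskip

\noindent\emph{Step 3: conclusion.} Let $h>0$ be the Krein-Rutman eigenfunction of $P_1$. Since $P_u$ commutes with $P_1$ and the eigenvalue is simple, $P_uh=e^{\Lambda u}h$ for some $\Lambda\in\R$. Then $\mcl L_{p,q}h=\Lambda h$ in the sense of distributions, and $h$ is smooth by Step 1. Conversely, any smooth positive eigenfunction with eigenvalue $\Lambda$ gives the martingale \eqref{eqn-mart}, so that
\[
\Lambda=\lim_{u\to\infty}u^{-1}\log\E\big[e^{p(X_u+Y_u)+qX_u}\big].
\]
This shows that $\Lambda$ is unique and $\Lambda(0,0)=0$. By H\"older's inequality, $\Lambda$ is convex in $(p,q)$. This proves (a).

Now let $p=q=0$. Since $P_1$ has a spectral gap, there is a probability measure $\pi$ such that $P_uF\to\int F\,d\pi$ uniformly and exponentially fast for each $F\in C(\T)$. So $\pi$ is the unique stationary law. It has full support by Step 2, since $\int F\,d\pi=\int P_1F\,d\pi$. The smoothness assertions in (b) follow from the hypoellipticity of the adjoint of $\mcl L$.

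Finally, $g:=\int_0^\infty P_u(V-\int V\,d\pi)\,du$ is a continuous distributional solution of $\mcl Lg=\int V\,d\pi-V$. It is smooth by Step 1, which proves (c).
\end{proof}

\end{document}
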